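\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\NP}{\textsf{NP}}
\DeclareMathOperator{\fvs}{fvs}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof that Flip Distance in Convex Polygons is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1982, Culik and Wood asked how hard it is to compute the rotation distance of two binary trees or, equivalently, the flip distance of two triangulations of a convex polygon. For a long time hardness was known only for point sets and non-convex polygons, until Dorfer [FOCS 2026] proved that the convex problem is \NP-complete.

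We give a much shorter proof. It keeps Dorfer's plan of relating the flip distance to the directed cycles of a conflict graph, and replaces the argument for each of the three steps. The lower bound on the distance becomes an induction that contracts one side of the polygon at a time. The upper bound repeats a single operation. The reduction starts from planar monotone 3-SAT and is verified by listing the chords that cross one chord. The hardness of planar monotone 3-SAT is the only result used without proof.
\end{abstract}

\section{Introduction}

Triangulations of a convex polygon, binary trees and bracketings are all counted by the Catalan numbers. Their natural local moves define the same graph, the $1$-skeleton of the associahedron. The complexity of computing distances in this graph was raised by Culik and Wood~\cite{CW82} and stayed open until 2026.

\subparagraph{Flips in triangulations of convex polygons.}
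An \emph{edge} of a convex $n$-gon joins two of its vertices, and is either a \emph{side} or a \emph{diagonal}. Two edges \emph{cross} if their four endpoints are distinct and alternate around the polygon. A \emph{triangulation} is a maximal set of pairwise non-crossing edges. It has $n$ sides and $n-3$ diagonals. A \emph{flip} exchanges a diagonal for the other diagonal of the quadrilateral formed by its two triangles. The \emph{flip distance} $\dist(T,T')$ is the least number of flips that turn $T$ into $T'$.

Sleator, Tarjan, and Thurston~\cite{STT88} showed that the largest flip distance is $2n-10$ for large $n$, and Pournin~\cite{Pou14} extended this to all $n>12$. Computing the distance was shown to be \NP-hard for point sets by Lubiw and Pathak~\cite{LP15} and by Pilz~\cite{Pil14}, and for simple polygons by Aichholzer, Mulzer, and Pilz~\cite{AMP15}. Dorfer settled the convex case, and we give a new proof of that result.

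\begin{theorem}[Dorfer~\cite{Dor26}]\label{thm:main}
It is \NP-complete to decide, for triangulations $T,T'$ of a convex polygon and an integer $k$, whether $\dist(T,T')\le k$.
\end{theorem}

\subparagraph{Rotations in binary trees.}
Passing to dual trees turns flips in an $(n+2)$-gon into rotations in binary trees with $n$ internal nodes~\cite[Lemma~1]{STT88}. So the theorem has the following equivalent form.

\begin{cor}[Dorfer~\cite{Dor26}]
It is \NP-complete to decide whether two given binary trees are at most $k$ rotations apart, where $k$ is part of the input.
\end{cor}

\section{Related Work and Comparison}

\subparagraph{Conflict graphs.}
Blow-ups and conflict graphs were introduced for non-crossing spanning trees by Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber~\cite{BKUV25}, and were used in~\cite{BDKUV26} to prove hardness of the flip distance of such trees. Dorfer~\cite{Dor26} carried them over to triangulations, in what is to our knowledge the only earlier proof of Theorem~\ref{thm:main}. We take from~\cite{Dor26} these two notions, the division into three propositions, the variable gadget, and the idea of parking the fans that block a cycle. Our clause cycles extend the two-element clause gadget used there. No statement of~\cite{Dor26} is assumed.

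\subparagraph{Contracting a side.}
Contraction is the main tool in Pournin's work on the diameter~\cite[Section~2]{Pou14}, where it is traced to Rambau~\cite{Ram97}. Pournin also shows that two sides in mutual conflict cannot both have their triangle changed only once. Our lower bound combines contraction with the same argument for conflict cycles of any length.

\subparagraph{What becomes simpler.}
\begin{itemize}
\setlength\itemsep{0em}
\item The lower bound in~\cite{Dor26} extracts subgraphs from intermediate triangulations, prunes and counts their ears, and bounds their components and overlaps. Here it is a short induction, and it has no error term.
\item The upper bound in~\cite{Dor26} builds intermediate triangulations around supporting edges, whose planarity is checked for three types of triangle pairs. Here there are no supporting edges and no types.
\item The reduction in~\cite{Dor26} starts from a variant of \textsc{Max-2SAT}. It goes through the ways in which clause gadgets can meet, collects four lists of conflicts, and needs tie-breaking rules. Here one lemma, Lemma~\ref{lem:conflicts}, gives all the conflicts we need.
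\end{itemize}

\section{Preliminaries: Skeletons, Blow-ups, and Conflict Graphs}

\subparagraph{Skeletons.}
A \emph{skeleton} is a sequence of $N\ge3$ distinct symbols, each of which is a \emph{point} or a \emph{block}. The set of blocks is $\Gamma$. Every block $B$ has two different points assigned to it, its \emph{source apex} $a(B)$ and its \emph{target apex} $b(B)$. We call $\{B,a(B)\}$ its \emph{source chord} and $\{B,b(B)\}$ its \emph{target chord}. Two chords cross if their four ends are distinct and alternate in the sequence. We require that no two source chords cross and that no two target chords cross.

\subparagraph{Blow-ups.}
Give each block an integer weight $w(B)\ge0$, and write $w(R)=\sum_{B\in R}w(B)$ for $R\subseteq\Gamma$. Form a convex polygon with $N+w(\Gamma)$ vertices by placing the symbols around a circle in order, each point as one vertex and each block $B$ as $w(B)+1$ consecutive vertices. The $w(B)$ sides between the vertices of $B$ are its \emph{block sides}.

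The \emph{source fan} $\Lambda(B)$ consists of the edges from $a(B)$ to all vertices of $B$. The \emph{target fan} $\Lambda'(B)$ is defined in the same way with $b(B)$. A \emph{$w$-blow-up} is any pair $(T,T')$ of triangulations of this polygon such that $T$ contains all source fans and $T'$ contains all target fans. No two source fans cross, and no two target fans cross, so a blow-up can be found by adding edges greedily.

\subparagraph{Conflict graphs.}
The \emph{conflict graph} $H$ has vertex set $\Gamma$ and an arc $B\to C$ whenever the source chord of $B$ crosses the target chord of $C$. It has no loops and does not depend on $w$. Since a blow-up preserves the order of the symbols, we have the following.

\begin{observation}\label{obs:cross}
Let $B\ne C$ be blocks. If $B\to C$, then every edge of $\Lambda(B)$ crosses every edge of $\Lambda'(C)$. Otherwise no edge of $\Lambda(B)$ crosses an edge of $\Lambda'(C)$.
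\end{observation}

A \emph{feedback vertex set} is a set $R\subseteq\Gamma$ that meets every directed cycle of $H$. We write $\fvs(H,w)$ for the least weight of such a set.

\section{Outline of the Proof}

Sections~\ref{sec:hard}, \ref{sec:upper}, and~\ref{sec:lower} prove one proposition each. The first says that feedback vertex sets are hard to find in conflict graphs.

\begin{proposition}\label{prop:hard}
Given a skeleton, weights $w$ written in unary, and an integer $k$, it is \NP-hard to decide whether $\fvs(H,w)\le k$.
\end{proposition}

The other two say that, up to an error independent of the weights, every block side costs one flip and the block sides of a feedback vertex set cost one more.

\begin{proposition}\label{prop:upper}
Every $w$-blow-up satisfies $\dist(T,T')\le w(\Gamma)+\fvs(H,w)+8N^2$.
\end{proposition}

\begin{proposition}\label{prop:lower}
Every $w$-blow-up satisfies $\dist(T,T')\ge w(\Gamma)+\fvs(H,w)$.
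\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every triangulation of an $n$-gon is within $n-3$ flips of the one whose diagonals all meet a fixed vertex (Lemma~\ref{lem:insert}). So a shortest flip sequence has linear length, and the problem is in \NP.

For hardness, take an instance of Proposition~\ref{prop:hard} and put $\beta=8N^2+1$. Construct a $(\beta w)$-blow-up $(T,T')$, which takes polynomial time. By Propositions~\ref{prop:upper} and~\ref{prop:lower},
\[
0\;\le\;\dist(T,T')-\beta\bigl(w(\Gamma)+\fvs(H,w)\bigr)\;\le\;\beta-1 .
\]
Hence $\fvs(H,w)\le k$ if and only if $\dist(T,T')\le\beta\,(w(\Gamma)+k)+\beta-1$.
\end{proof}

\section{Hardness of Finding Minimum Feedback Vertex Sets}\label{sec:hard}

We reduce from \textsc{Planar Monotone 3-SAT}. An instance is a CNF formula in which every clause has at most three literals, all positive or all negative, together with a crossing-free drawing of the following kind. The variables are disjoint boxes on a horizontal line. The positive clauses are boxes above the line and the negative clauses are boxes below it. Each occurrence of a variable in a clause is a vertical segment joining the two boxes. De Berg and Khosravi~\cite{dBK12} proved that satisfiability of such instances is \NP-complete.

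Deleting repeated literals and propagating unit clauses only erases parts of the drawing (or decides the instance). So we assume that every clause has two or three distinct variables. Let the variables be $x_1,\dots,x_s$ from left to right, and let there be $m$ clauses. The drawing orders the positive occurrences from left to right, and likewise the negative ones. Since it has no crossings,
\begin{equation}\label{eq:planar}
\text{two occurrences of one clause never alternate with two of another clause of the same sign.}
\end{equation}

\subparagraph{The skeleton.}
Each variable $x_i$ has two \emph{variable blocks} $X_i,\bar X_i$ and four points $\ell_i,b_i,a_i,r_i$. Each occurrence is an \emph{occurrence block} $B$ and comes with a point $c_B$. The \emph{segment} of $x_i$ is the sequence
\[
\ell_i\quad
\underbrace{Q\;c_Q\ \cdots\ Q'\;c_{Q'}}_{\text{occurrences of }\bar x_i}\quad
\bar X_i\quad b_i\quad a_i\quad X_i\quad
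\underbrace{c_P\;P\ \cdots\ c_{P'}\;P'}_{\text{occurrences of }x_i}\quad r_i ,
\]
with the occurrences in the order of the drawing. The skeleton is the concatenation of the segments of $x_1,\dots,x_s$, and $<$ denotes its left-to-right order. We call $X_i$ and the positive occurrences of $x_i$ the \emph{positive blocks} of $x_i$. The other blocks of the segment are its \emph{negative blocks}.

For a positive occurrence $P$, let $P^+$ be the next occurrence of the same clause to the right, where the rightmost one is followed by the leftmost. For a negative occurrence $Q$, define $Q^+$ in the same way, going to the left. The apexes in the segment of $x_i$ are as follows; see Figure~\ref{fig:segment}.
\[
\begin{array}{l|cccc}
\text{block} & X_i & \text{positive occurrence }P & \bar X_i & \text{negative occurrence }Q\\ \hline
\text{source apex} & \ell_i & c_{P^+} & a_i & a_i\\
\text{target apex} & b_i & b_i & r_i & c_{Q^+}
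\end{array}
\]
Put $M=m+1$. Occurrence blocks have weight $1$. The weights of $X_i$ and $\bar X_i$ are chosen so that the positive blocks of $x_i$ have total weight $M$, and so do its negative blocks. Since $x_i$ has at most $m$ occurrences, all weights are positive and $w(X_i)+w(\bar X_i)\ge 2M-m>M$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.15cm,
  pt/.style={minimum height=6mm,inner sep=2pt},
  bl/.style={draw,minimum size=6mm,inner sep=2pt}]
\node[pt] (l) at (0,0) {$\ell_i$};
\node[bl] (Q) at (1,0) {$Q$};
\node[pt] (cQ) at (2,0) {$c_Q$};
\node[bl] (Y) at (3,0) {$\bar X_i$};
\node[pt] (b) at (4,0) {$b_i$};
\node[pt] (a) at (5,0) {$a_i$};
\node[bl] (X) at (6,0) {$X_i$};
\node[pt] (cP) at (7,0) {$c_P$};
\node[bl] (P) at (8,0) {$P$};
\node[pt] (r) at (9,0) {$r_i$};
\draw (l.north) to[bend left=45] (X.north);
\draw (Q.north) to[bend left=45] (a.north);
\draw (Y.north) to[bend left=35] (a.north);
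\draw[dashed] (cP.north) -- ++(0,1.4);
\draw[dashed] (P.north) -- ++(0,1.4);
\draw (Y.south) to[bend right=45] (r.south);
\draw (b.south) to[bend right=45] (P.south);
\draw (b.south) to[bend right=35] (X.south);
\draw[dashed] (cQ.south) -- ++(0,-1.4);
\draw[dashed] (Q.south) -- ++(0,-1.4);
\end{tikzpicture}
\caption{A segment with one occurrence of each sign. Source chords are drawn above and target chords below. Dashed chords lead to other segments.}
\label{fig:segment}
\end{figure}

\subparagraph{Symmetry.}
Rotating the drawing by $180^\circ$ and negating all literals gives another instance. Its skeleton is ours read backwards, with source and target exchanged and with the signs of the blocks exchanged. Its conflict graph is $H$ with all arcs reversed. So every general statement about the construction has a mirror image.

\subparagraph{The chords do not cross.}
The source chords of the negative blocks of $x_i$ share the end $a_i$ and lie under the chord $\{\ell_i,X_i\}$. No other source chord has an end between $\ell_i$ and $X_i$. The remaining source chords come from positive clauses. A clause with occurrences $P_1<P_2<P_3$ has the ends
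\[
c_{P_1}<P_1<c_{P_2}<P_2<c_{P_3}<P_3
\]
and the non-crossing chords $\{P_1,c_{P_2}\}$, $\{P_2,c_{P_3}\}$, $\{P_3,c_{P_1}\}$. A clause with two occurrences has two nested chords. Chords of different clauses do not cross, by~\eqref{eq:planar} and because $c_P$ is next to $P$. By symmetry the target chords do not cross either, so we have defined a skeleton.

\subparagraph{The conflicts.}
Write $B\preceq C$ if $B$ and $C$ lie in the same segment and $B\le C$.

\begin{lemma}\label{lem:conflicts}
Let $C$ be a positive block of $x_i$, and let $B\neq C$ be a block.
\begin{enumerate}
\setlength\itemsep{0em}
\item[(a)] If $B$ is negative, then $B\to C$ if and only if $B$ lies in the segment of $x_i$.
\item[(b)] If $B$ is positive, then $B\to C$ if and only if $B\preceq C$, or $B$ is an occurrence with $B^+\preceq C$.
\item[(c)] We have $C\to\bar X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The target chord of $C$ is $\{b_i,C\}$. Strictly between its ends lie $a_i$, the positive blocks of $x_i$ to the left of $C$, and the points $c_P$ for the positive occurrences $P\preceq C$. The source chords ending at these symbols are exactly those of the blocks listed in (a) and (b). Each has its other end to the left of $b_i$ or in another segment, so it crosses $\{b_i,C\}$.

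For (c), the block $C$ lies between the ends of the target chord $\{\bar X_i,r_i\}$. Its source apex does not, since it is $\ell_i$ or lies in another segment.
\end{proof}

By (a) and (c), $\bar X_i$ forms a $2$-cycle with every positive block of $x_i$. By (b), the occurrences of a positive clause form a directed cycle, with arcs $P\to P^+$. By symmetry, $X_i$ forms a $2$-cycle with every negative block of $x_i$, and the occurrences of a negative clause form a directed cycle.

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
The construction takes polynomial time and all weights are at most $M$. We show that $\fvs(H,w)\le sM$ if and only if the formula is satisfiable.

Let $R$ be a feedback vertex set with $w(R)\le sM$. If $\bar X_i\notin R$, then $R$ contains all positive blocks of $x_i$, which weigh $M$. If $X_i\notin R$, then $R$ contains all negative blocks of $x_i$, which also weigh $M$. Otherwise $R$ contains $X_i$ and $\bar X_i$, which weigh more than $M$. Hence $R$ has weight exactly $M$ in each segment, and there it consists either of the positive blocks or of the negative blocks. Set $x_i$ to true in the first case and to false in the second. Every occurrence in $R$ is then a true literal. As $R$ meets the cycle of every clause, the formula is satisfied.

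Conversely, take a satisfying assignment. Let $R$ consist of the positive blocks of the true variables and the negative blocks of the false variables, so that $w(R)=sM$. Suppose that a directed cycle $Z$ avoids $R$. No segment has blocks of both signs outside $R$, so by Lemma~\ref{lem:conflicts}(a) no arc of $Z$ leads from a negative block to a positive one. Thus all blocks of $Z$ have the same sign, and by symmetry we may assume that they are positive.

Some arc $L\to L'$ of $Z$ points to the left. By Lemma~\ref{lem:conflicts}(b), $L$ is an occurrence with $L^+\preceq L'<L$. So $L$ is the rightmost occurrence of its clause and $F=L^+$ is the leftmost. Let $P$ be an occurrence in this clause whose variable is true, so $F\le P\le L$. The cycle $Z$ has no block in the segment of $P$. Therefore, for blocks $D$ and $C$,
\begin{equation}\label{eq:trap}
F\le D\le P,\quad D\preceq C,\quad C\in Z\qquad\Longrightarrow\qquad F\le C<P .
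\end{equation}
Taking $D=F$ gives $F\le L'<P$.

Now let $B\to C$ be any arc of $Z$ with $F\le B<P$. If $B$ is an occurrence, then $F\le B^+\le P$. This is clear if $B$ belongs to the clause of $F$ and $P$, and it follows from~\eqref{eq:planar} otherwise. By Lemma~\ref{lem:conflicts}(b) we can apply~\eqref{eq:trap} with $D=B$ or $D=B^+$, and we get $F\le C<P$. So when we follow $Z$ from $L'$, we stay to the left of $P$ and never return to $L$. This contradiction shows that $R$ is a feedback vertex set.
\end{proof}

\section{The Upper Bound on the Flip Distance}\label{sec:upper}

We use only one operation, which comes from the proof of~\cite[Lemma~2]{STT88}.

\begin{lemma}\label{lem:insert}
Let $U$ be a triangulation and $\Lambda$ a set of edges with a common endpoint $v$. Then $\Lambda$ can be inserted into $U$ by flipping, once each, the diagonals of $U$ that cross an edge of $\Lambda$, and no others.
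\end{lemma}

\begin{proof}
If no edge of $\Lambda$ is crossed, then $\Lambda\subseteq U$ by maximality. Otherwise walk from $v$ along a crossed edge of $\Lambda$. The first diagonal we meet forms a triangle with $v$. Flipping it gives a diagonal at $v$, which crosses no edge of $\Lambda$. Repeat.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Give each block $B$ a third fan $\Lambda^0(B)$, consisting of the edges from the first vertex of $B$ to its other vertices. An edge that crosses $\Lambda^0(B)$ has an endpoint in $B$, so $\Lambda^0(B)$ crosses no fan of another block.

At all times each block has a \emph{current fan} contained in the current triangulation, initially its source fan. To \emph{move} a block is to insert another of its fans by Lemma~\ref{lem:insert} and make that fan current. Let $R$ be a feedback vertex set of least weight. Starting from $T$, do the following.
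\begin{enumerate}
\setlength\itemsep{0em}
\item Move each $B\in R$ to $\Lambda^0(B)$.
\item Order the blocks outside $R$ so that all arcs between them point forward. In this order, move each of them to its target fan.
\item Move each $B\in R$ to its target fan.
\end{enumerate}
An inserted fan never crosses the current fan of another block. Indeed, such a crossing could only be between a new target fan $\Lambda'(B)$ and a current source fan $\Lambda(C)$. We would then be in step~2 with $C$ later than $B$, and Observation~\ref{obs:cross} would give a backward arc $C\to B$. So a move leaves the current fans of the other blocks in place.

A triangulation has $N+w(\Gamma)-3$ diagonals. Each fan of a block $C$ contains at least $w(C)-1$ diagonals, and fans of different blocks are disjoint. Hence at most $w(B)+2N$ diagonals lie outside the current fans of the blocks other than $B$, and a move of $B$ takes at most this many flips. There are at most $2N$ moves, so the three steps take at most $w(\Gamma)+w(R)+4N^2$ flips.

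Now all target fans are present. By the same count, the current triangulation and $T'$ differ in at most $2N$ diagonals. Insert the missing diagonals of $T'$ one at a time by Lemma~\ref{lem:insert}. This never flips an edge of $T'$, so each insertion takes at most $2N$ flips. We reach $T'$ after at most $4N^2$ further flips.
\end{proof}

\section{The Lower Bound on the Flip Distance}\label{sec:lower}

Let $e$ be a side of a convex polygon with at least four vertices, and let $U$ be a triangulation. \emph{Contracting} $e$ means deleting it and identifying its endpoints. This creates no crossing and merges just one pair of edges, the other two edges of the triangle on $e$. The result is a triangulation $U/e$ of a polygon with one vertex fewer.

A flip \emph{touches} $e$ if $e$ is a side of its quadrilateral. These are exactly the flips that change the triangle on $e$.

\begin{lemma}[see {\cite[Section~2]{Pou14}} and~\cite{Ram97}]\label{lem:contract}
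If a sequence of $d$ flips from $T$ to $T'$ touches $e$ exactly $j$ times, then $\dist(T/e,T'/e)\le d-j$.
\end{lemma}

\begin{proof}
Consider one flip, from $U$ to $U'$. If it touches $e$, its quadrilateral contracts to a triangle, and both diagonals become sides of that triangle. So $U/e=U'/e$. Otherwise the quadrilateral has at most one endpoint of $e$ as a vertex and survives the contraction, so $U/e$ and $U'/e$ differ by one flip.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix the skeleton and use induction on $w(\Gamma)$. The case $w(\Gamma)=0$ is trivial. Let $T=T_0,T_1,\dots,T_d=T'$ be a shortest flip sequence. The triangle on a block side of $B$ has third vertex $a(B)$ in $T$ and $b(B)\neq a(B)$ in $T'$. So every block side is touched at least once.

\emph{Case 1: some block side $e$ is touched at least twice.}
Let $w'$ arise from $w$ by lowering the weight of the block of $e$ by one. Contracting $e$ maps fans onto fans, so $(T/e,T'/e)$ is a $w'$-blow-up. We have $w'(\Gamma)=w(\Gamma)-1$ and $\fvs(H,w')\ge\fvs(H,w)-1$. By Lemma~\ref{lem:contract} and induction,
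\[
d\;\ge\;2+\dist(T/e,T'/e)\;\ge\;2+w'(\Gamma)+\fvs(H,w')\;\ge\;w(\Gamma)+\fvs(H,w).
\]

\emph{Case 2: every block side is touched exactly once.}
The flip that touches a block side $e$ of $B$ changes the third vertex of its triangle from $a(B)$ to $b(B)$. Its quadrilateral thus consists of the endpoints of $e$ and two points of the skeleton, and so it has no other block side. Hence different block sides are touched by different flips, and $d\ge w(\Gamma)$. It remains to show that $\fvs(H,w)=0$.

For each block $B$ of positive weight choose one block side, and let $t(B)$ be the index of the flip that touches it. Then $T_j$ contains an edge of $\Lambda(B)$ for all $j<t(B)$, and an edge of $\Lambda'(B)$ for all $j\ge t(B)$. Let $B\to C$ be an arc between blocks of positive weight. If $t(B)>t(C)$, then $T_{t(C)}$ contains an edge of $\Lambda(B)$ and an edge of $\Lambda'(C)$, which cross by Observation~\ref{obs:cross}. Since also $t(B)\neq t(C)$, we have $t(B)<t(C)$. So no directed cycle consists of blocks of positive weight, and the blocks of weight zero form a feedback vertex set.
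\end{proof}

\end{document}
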